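\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ld}{L_\delta}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Higher Phase Transitions for Greedy Sparse Approximation,\\ and a Sharp One for Iterative Hard Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniform recovery guarantees for CoSaMP, Subspace Pursuit (SP) and Iterative Hard Thresholding (IHT) with an $n\times N$ Gaussian matrix are usually obtained by inserting bounds on restricted isometry constants into a deterministic condition. We instead bound the two extreme eigenvalues of each submatrix jointly, and we count the columns that each iteration involves. This raises the lower bound on the strong phase transition of all three algorithms at every undersampling ratio $\delta=n/N$. As $\delta\to0$, every $k$-sparse vector is stably recovered from $Ck\log(N/n)$ measurements, with $C=18$ for CoSaMP, $14.8$ for SP and $14.4$ for IHT. The best earlier conditions give $51.4$, $43.3$ and $23.7$. For IHT with any stepsize $\omega\le0.72$ we find the exact constant for recovery from every starting point: with fewer measurements, a spurious fixed point exists with exponentially high probability.
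\end{abstract}

\section{Introduction}

Compressed sensing seeks a vector in $\chi^N(k):=\{x\in\RR^N:\|x\|_0\le k\}$ from $n<N$ measurements $y=Ax+e$. Three standard greedy methods for this task are CoSaMP \cite{NT}, Subspace Pursuit (SP) \cite{DM} and Iterative Hard Thresholding (IHT) \cite{BD}. Each recovers all of $\chi^N(k)$ when the restricted isometry (RIP) constant $R_j$ of $A$ \cite{CaTa} is small enough at order $j=3k$ or $4k$.

Blanchard, Cartis, Tanner and Thompson \cite{BCTT} made these guarantees quantitative. They draw the entries of $A$ independently from $\mathcal N(0,n^{-1})$ and let $n/N\to\delta$ and $k/n\to\rho$. Their main theorem gives, for each algorithm, a curve in the $(\delta,\rho)$ plane below which all $k$-sparse vectors are recovered. This is a lower bound on the \emph{strong phase transition}. Even at $\delta=1$ their curves require $n>4923k$ for CoSaMP, $n>3124k$ for SP and $n>907k$ for IHT.

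Both ingredients of that theorem have since been refined. The Gaussian RIP bounds of \cite{BCT} were sharpened in \cite{BaTa,St}. After successive improvements (see \cite{FR}), the weakest deterministic conditions that we know of are
\begin{equation}\label{eq:known}
R_{4k}<0.5102\ \text{ (CoSaMP \cite{ZL})},\quad
R_{3k}<0.4859\ \text{ (SP \cite{SXL})},\quad
R_{3k}<1/\varphi\ \text{ (IHT \cite{ZL})},
\end{equation}
where $\varphi=(1+\sqrt5)/2$. The last of these is also the bound that the recent analysis \cite{MZ} gives for IHT. The fixed point analysis of Cartis and Thompson \cite{CT} and the Gaussian width analysis of \cite{ORS} go beyond the RIP, but they treat a signal chosen independently of $A$. To our knowledge, matching upper and lower bounds on a strong phase transition have not been proven for any of the three algorithms.

Our first result has the form of the main theorem of \cite{BCTT}, with curves that lie strictly above those given by \eqref{eq:known}. Put $J(\lambda):=\lambda-1-\log\lambda$ and
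\begin{equation}\label{eq:f}
f(\omega):=\min_{X>0}\left\{J(X/\omega)+\log(1+X^2)\right\}=\log\frac{(1+b^2)^2}{1-b^2}-\frac{2b^2}{1+b^2}.
\end{equation}
Here the minimizer $b\in(0,1)$ is the solution of $b(1+b^2)/(1-b^2)=\omega$. The function $f$ is continuous and increasing, and $f(0.72)\approx0.2788$.

\begin{thm}\label{thm:main}
Let $alg$ be CoSaMP, SP, or IHT with stepsize $\omega$, and let $\rho_S^{alg}(\delta)$ be the curve defined in Section~\ref{sec:phase}. Let $A$ be Gaussian, $\epsilon\in(0,1)$, $n/N\to\delta\in(0,1)$ and $k/n\to\rho$, where $0<\rho<(1-\epsilon)\rho_S^{alg}(\delta)$. With exponentially high probability, for all signals $x\in\chi^N(k)$, all starting points $x^0\in\chi^N(k)$, all $e$ and all $l\ge1$,
\begin{equation}\label{eq:bound}
\|x-x^l\|\le\kappa\,\mu^l\,\|x-x^0\|+\frac{\xi}{1-\mu}\,\|e\|.
\end{equation}
The factors $\mu<1$, $\kappa$ and $\xi$ are the explicit functions $\mu^{alg},\kappa^{alg},\xi^{alg}$ evaluated at $(\delta,(1+\epsilon)\rho)$. Moreover,
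\[
\liminf_{\delta\to0}\ \rho_S^{alg}(\delta)\log\frac1\delta\ \ge\
\begin{cases}
1/18&\text{for CoSaMP},\\
\frac16\log\frac32&\text{for SP},\\
\frac14f(\omega)&\text{for IHT with }0<\omega\le0.72.
\end{cases}
\]
\end{thm}

If $e=0$, then $\supp x\subset\supp x^l$ as soon as $\kappa\mu^l\|x-x^0\|$ is below the smallest nonzero $|x_i|$. One least squares solve then returns $x$ exactly.

Our second result is that the constant for IHT is exact.

\begin{thm}\label{thm:sharp}
Fix $0<\omega\le0.72$ and $c>0$. Let $A$ be Gaussian, with $n/N\to\delta$ and $k/n\to c/\log(1/\delta)$. For all sufficiently small $\delta$, the following hold with exponentially high probability.
\begin{enumerate}
\item[(i)] If $c<f(\omega)/4$, then IHT satisfies \eqref{eq:bound}, with $\mu<1$, for all $x$, $x^0$ and $e$.
\item[(ii)] If $c>f(\omega)/4$, then there are distinct $x,x^0\in\chi^N(k)$ such that IHT, applied to $y=Ax$, never leaves $x^0$.
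\end{enumerate}
\end{thm}

Section~\ref{sec:alg} recalls the algorithms and gives recovery conditions for a general matrix. Section~\ref{sec:phase} turns them into phase transitions for Gaussian matrices. Section~\ref{sec:disc} compares constants and states what remains open. Proofs are in the Appendix.

Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\Ld:=\log(1/\delta)$. For an index set $I$, $x_I$ is the restriction of $x$ to $I$, $A_I$ is the corresponding column submatrix, and $A_I^\dagger$ is its pseudoinverse. Vectors indexed by $I$ are extended by zero when needed. \emph{Exponentially high probability} means probability at least $1-e^{-an}$ for some $a>0$ and all large $n$.

\section{Greedy Algorithms and a Joint Restricted Isometry Property}\label{sec:alg}

Let $\mathrm{top}_j(z)$ be the index set of $j$ entries of $z$ of largest magnitude, with ties broken arbitrarily. Each algorithm starts from $x^0\in\chi^N(k)$ and a set $S^0\supset\supp x^0$ with $|S^0|\le k$. In \cite{BCTT}, $x^0=0$.

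\subsection{CoSaMP}
Iteration $l$ computes
\[
\Lambda=S^{l-1}\cup\mathrm{top}_{2k}\big(A^*(y-Ax^{l-1})\big),\qquad z=A_\Lambda^\dagger y,\qquad S^l=\mathrm{top}_k(z)\subset\Lambda,\qquad x^l=z_{S^l}.
\]

\subsection{Subspace Pursuit}
Here $|S^0|=k$, the usual choice being $\mathrm{top}_k(A^*y)$. Iteration $l$ computes
\[
\Lambda=S^{l-1}\cup\mathrm{top}_{k}\big(A^*(y-A_{S^{l-1}}A_{S^{l-1}}^\dagger y)\big),\quad z=A_\Lambda^\dagger y,\quad S^l=\mathrm{top}_k(z)\subset\Lambda,\quad x^l=A_{S^l}^\dagger y.
\]

\subsection{Iterative Hard Thresholding}
Given a stepsize $\omega>0$, iteration $l$ computes
\[
z=x^{l-1}+\omega A^*(y-Ax^{l-1}),\qquad S^l=\mathrm{top}_k(z),\qquad x^l=z_{S^l}.
\]

\subsection{The Joint Restricted Isometry Property}

The asymmetric RIP used in \cite{BCT,BCTT} records the smallest and the largest eigenvalue over all submatrices of a given size. It does not record whether one submatrix can attain both. The next definition keeps that information.

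\begin{dfn}
Let $(\R_r)_{2\le r\le4}$ be a nondecreasing family of compact subsets of $(0,1]\times[1,\infty)$. The matrix $A$ has the \emph{joint RIP} with bounds $(\R_r)$ if, for each $r$ and each $\Omega$ with $|\Omega|\le rk$, the spectrum of $A_\Omega^*A_\Omega$ lies in $[\alpha,\beta]$ for some $(\alpha,\beta)\in\R_r$. We write
\[
D_r:=\max_{\R_r}\frac{\beta-\alpha}{\beta+\alpha},\qquad\alpha_*:=\min_{\R_4}\alpha,\qquad\beta_*:=\max_{\R_4}\beta.
\]
\end{dfn}

In the next three theorems $A$ has the joint RIP with bounds $(\R_r)$. The parameter $t$ measures how many columns an iteration involves. A larger $t$ allows worse eigenvalues, but it also limits the loss due to thresholding.

\begin{thm}[CoSaMP]\label{thm:csp}
Let $\nu(t):=\frac14(\sqrt{1-t}+\sqrt{5-t})^2$, $\kappa^{csp}:=1$, and
\[
\mu^{csp}:=\sup_{0\le t\le1}\sqrt2\,D_{2+t}\left(1+\frac{\nu(t)D_{3+t}^2}{1-D_{3+t}^2}\right)^{1/2},\qquad
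\xi^{csp}:=\frac{4}{\sqrt{\alpha_*(1-D_4^2)}}.
\]
If $\mu^{csp}<1$, then CoSaMP satisfies \eqref{eq:bound} with these factors for all $x,x^0\in\chi^N(k)$ and all $e$.
\end{thm}

\begin{thm}[SP]\label{thm:sp}
The same statement holds for SP, with $\kappa^{sp}:=(1-D_3^2)^{-1/2}$ and
\[
\mu^{sp}:=\sup_{0\le t\le1}\sqrt2\,D_{2+t}\left(\frac{1+(1-t)D_{2+t}^2}{1-D_{2+t}^2}\right)^{1/2},\qquad
\xi^{sp}:=\frac{5}{\sqrt{\alpha_*}\,(1-D_3^2)}.
\]
\end{thm}

\begin{thm}[IHT]\label{thm:iht}
The same statement holds for IHT, with $\kappa^{iht}:=1$, $\xi^{iht}:=\sqrt{1+\varphi^2\omega^2\beta_*}$ and
\[
(\mu^{iht})^2:=\sup_{0\le t\le1}\ \max_{(\alpha,\beta)\in\R_{2+t}}\ \min_{s\ge\varphi}\ \max\{P_{s,t}(\alpha),P_{s,t}(\beta)\},
\]
where
\[
P_{s,t}(\lambda):=\frac1{s-1}\left(s(1-\omega\lambda)^2+\frac{s^2-s-1}{1+t}\,\omega^2\lambda^2\right).
\]
\end{thm}

\begin{remark}\label{rem:simple}
Discarding the dependence on $t$ gives simpler sufficient conditions.
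\begin{itemize}
\item For CoSaMP, $2\varphi D_4^4+3D_4^2<1$ suffices. The root of this equation is the constant of \cite{ZL}, rounded to $0.5102$ in \eqref{eq:known}.
\item For SP, $2D_3^4+3D_3^2<1$ suffices. In particular $R_{3k}<0.5298$ suffices for any matrix.
\item For IHT, it suffices that
\begin{equation}\label{eq:simple}
\omega\beta<\varphi\quad\text{and}\quad\alpha^{-1}-\beta^{-1}<2\omega\qquad\text{for all }(\alpha,\beta)\in\R_3.
\end{equation}
Indeed $P_{s,t}\le P_{s,0}$, and $P_{s,0}(\lambda)<1$ exactly when $|s-1/(\omega\lambda)|<1$. Under \eqref{eq:simple} a single $s\ge\varphi$ achieves this at both $\alpha$ and $\beta$. Compactness then gives $\mu^{iht}<1$.
\end{itemize}
\end{remark}

\section{Phase Transitions for Gaussian Matrices}\label{sec:phase}

Let $H(p):=-p\log p-(1-p)\log(1-p)$. For $0\le\rho\le\frac12$ and $\lambda>0$ define
\[
J_\rho(\lambda):=\left|\int_1^\lambda\frac{\sqrt{\big((u-1-\rho)^2-4\rho\big)_+}}{u}\,du\right|.
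\]
This is twice the large deviation rate of an extreme Wishart eigenvalue. It is jointly continuous and nonincreasing in $\rho$, it tends to infinity as $\lambda\to0$ or $\lambda\to\infty$, and $J_0=J$. The sets
\begin{equation}\label{eq:region}
\R(\delta,\rho):=\left\{(\alpha,\beta)\in(0,1]\times[1,\infty):\ J_\rho(\alpha)+J_\rho(\beta)\le\tfrac2\delta H(\delta\rho)\right\}
\end{equation}
are therefore compact and increase with $\rho$.

\begin{thm}\label{thm:gauss}
Let $A$ be Gaussian, $n/N\to\delta\in(0,1)$ and $k/n\to\rho$, and let $0<\rho<\rho'\le\frac18$. With exponentially high probability, $A$ has the joint RIP with bounds $\R_r=\R(\delta,r\rho')$.
\end{thm}

Define $\mu^{alg}(\delta,\rho)$, $\kappa^{alg}(\delta,\rho)$ and $\xi^{alg}(\delta,\rho)$ by taking $\R_r=\R(\delta,r\rho)$ in Theorems~\ref{thm:csp}--\ref{thm:iht}. The first of these is nondecreasing in $\rho$. With $\sup\emptyset=0$, set
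\[
\rho_S^{alg}(\delta):=\sup\{\rho\in(0,\tfrac18]:\ \mu^{alg}(\delta,\rho)<1\}.
\]
The bound \eqref{eq:bound} in Theorem~\ref{thm:main} follows from Theorems~\ref{thm:csp}--\ref{thm:gauss} with $\rho'=(1+\epsilon)\rho<\rho_S^{alg}(\delta)$.

We compare these curves with \eqref{eq:known} as follows. Let $\alpha_0<1<\beta_0$ be the two solutions of $J_\rho(\lambda)=\frac2\delta H(\delta\rho)$. These are the separate RIP bounds of \cite{BCT}, strengthened by using the exact tail rate. After the best rescaling of $A$ they give the RIP bound $R(\delta,\rho):=(\beta_0-\alpha_0)/(\beta_0+\alpha_0)$. Let $\rho_{RIP}^{alg}(\delta)$ be the value of $\rho$ at which $R(\delta,4\rho)$ or $R(\delta,3\rho)$ reaches the corresponding constant in \eqref{eq:known}.

\begin{thm}[CoSaMP]\label{thm:cspG}
For every $\delta\in(0,1)$, $\rho_S^{csp}(\delta)>\rho_{RIP}^{csp}(\delta)$. Also $\liminf_{\delta\to0}\Ld\,\rho_S^{csp}(\delta)\ge\frac1{18}$.
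\end{thm}

\begin{thm}[SP]\label{thm:spG}
For every $\delta\in(0,1)$, $\rho_S^{sp}(\delta)>\rho_{RIP}^{sp}(\delta)$. Also $\liminf_{\delta\to0}\Ld\,\rho_S^{sp}(\delta)\ge\frac16\log\frac32$.
\end{thm}

\begin{thm}[IHT]\label{thm:ihtG}
For every $\delta\in(0,1)$ there is a stepsize with $\rho_S^{iht}(\delta)>\rho_{RIP}^{iht}(\delta)$. For each fixed $0<\omega\le0.72$, $\liminf_{\delta\to0}\Ld\,\rho_S^{iht}(\delta)\ge\frac14f(\omega)$.
\end{thm}

These three theorems complete Theorem~\ref{thm:main} and give Theorem~\ref{thm:sharp}(i). The following converse contains Theorem~\ref{thm:sharp}(ii).

\begin{thm}[Failure of IHT]\label{thm:fail}
Fix $\omega,c>0$. Let $A$ be Gaussian, with $n/N\to\delta$ and $k/n\to c/\Ld$. For all sufficiently small $\delta$, the following hold with exponentially high probability.
\begin{enumerate}
\item[(i)] If $\omega\le1.1$ and $c>f(\omega)/4$, there are $x,\bar x\in\chi^N(k)$ with $\supp x\not\subset\supp\bar x$ such that $\bar x$ is a fixed point of IHT for $y=Ax$.
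\item[(ii)] If $c\ge1/8.7$, then, whatever the value of $\omega$, no $\kappa<\infty$ and $\mu<1$ make \eqref{eq:bound} true for all $x,x^0\in\chi^N(k)$ with $e=0$.
\end{enumerate}
\end{thm}

\section{Discussion and Conclusions}\label{sec:disc}

\paragraph{Summary}
The gain has two sources. First, the two ends of the spectrum share a single entropy term in \eqref{eq:region}, whereas separate RIP bounds allow each end the whole term. Second, the iterations that involve the most columns are those in which thresholding loses least. For IHT with $\omega\le0.72$ and small $\delta$, the worst iteration turns out to involve only $2k$ columns, and it is realized by an actual fixed point.

\paragraph{Comparison of Constants of Proportionality}
Table~\ref{tab} lists sufficient numbers of measurements. The constants for \eqref{eq:known} as $\delta\to0$ cannot be lowered by better estimates of Gaussian RIP constants. Indeed, Lemma~\ref{lem:plant} with diagonal $\Sigma$ shows that $\alpha_0$ and $\beta_0$ are attained in that limit. The columns for $\delta\to1$ are approximate evaluations of the formulae, and no proof relies on them.

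\begin{table}[h]
\centering
\begin{tabular}{l|cc|ccc}
&\multicolumn{2}{c|}{$n/(k\log(N/n))$ as $\delta\to0$}&\multicolumn{3}{c}{$n/k$ as $\delta\to1$}\\
&from \eqref{eq:known}&this paper&\cite{BCTT}&from \eqref{eq:known}&this paper\\\hline
CoSaMP&51.4&18&4923&400&160\\
SP&43.3&14.8&3124&345&130\\
IHT&23.7&14.4&907&170&115
\end{tabular}
\caption{Oversampling sufficient to recover all $k$-sparse vectors. The new IHT entries use $\omega=0.72$ on the left and $\omega=0.77$ on the right.}\label{tab}
\end{table}

\paragraph{Limitations and Future Improvements}
Theorem~\ref{thm:sharp} is exact to leading order as $\delta\to0$, and it concerns recovery from every starting point, which is also what \cite{ZL} guarantees. IHT started at $x^0=0$ may have a higher transition. Over all fixed stepsizes, our results place the best constant for IHT between $8.7$ and $14.4$ but do not determine it. For CoSaMP and SP we prove no converse.

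\appendix
\section{Proofs of Main Results}

Throughout, $T\supset\supp x$ is a set of exactly $k$ indices. We write $S=S^{l-1}$ and $S'=S^l$.

\subsection{Technical Lemmas}

Suppose that a symmetric matrix $G$ has spectrum in $[\alpha,\beta]$, and let $\gamma=2/(\alpha+\beta)$. Then
\begin{equation}\label{eq:scale}
\|Id-\gamma G\|\le\frac{\beta-\alpha}{\beta+\alpha},\qquad\gamma\sqrt\beta\le\frac1{\sqrt\alpha}.
\end{equation}
Parts (i) and (ii) of the next lemma are standard \cite{FR}. The factor $\nu$ in part (iii) has the form found by Shen and Li \cite{SL}.

\begin{lemma}\label{lem:basic}
Let $|\Lambda|\ge k$ and $M=T\setminus\Lambda$, with $|M|=tk$. Let $z=A_\Lambda^\dagger y$, $v=(x-z)_\Lambda$ and $S'=\mathrm{top}_k(z)\subset\Lambda$.
\begin{enumerate}
\item[(i)] If $O\cap M=\emptyset$, and vectors $u,g$ satisfy $u_O=0$ and $\|g_M\|\le\|g_O\|$, then $\|u_M\|\le\sqrt2\,\|(u-\gamma g)_{M\cup O}\|$ for all $\gamma>0$.
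\item[(ii)] If $|\Lambda\cup T|\le rk$, then $\|v\|\le D_r(1-D_r^2)^{-1/2}\|x_M\|+\alpha_*^{-1/2}\|e\|$.
\item[(iii)] $\|x_{T\setminus S'}\|^2\le\|x_M\|^2+(2-t)\|v\|^2$ and $\|x-z_{S'}\|^2\le\|x_M\|^2+\nu(t)\|v\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|u_M\|\le\|(u-\gamma g)_M\|+\gamma\|g_O\|=\|(u-\gamma g)_M\|+\|(u-\gamma g)_O\|$.

(ii) The noise adds $A_\Lambda^\dagger e$ to $z$, so we may take $e=0$. Let $G=A_{\Lambda\cup T}^*A_{\Lambda\cup T}$. The normal equations give $v=((Id-\gamma G)(x-z))_\Lambda$. By \eqref{eq:scale}, $\|v\|^2\le D_r^2(\|v\|^2+\|x_M\|^2)$.

(iii) Let $P=(T\cap\Lambda)\setminus S'$ and $W=S'\setminus T$. Since $|P|+tk=|W|\le k$, we have $|P|\le(1-t)|W|$. No entry of $z_P$ exceeds an entry of $z_W=-v_W$ in magnitude. Hence $\|x_P\|\le\|v_P\|+\sqrt{1-t}\,\|v_{S'}\|$, and Cauchy--Schwarz gives the first claim. For the second, $\|x-z_{S'}\|^2=\|x_M\|^2+\|x_P\|^2+\|v_{S'}\|^2$, and $\nu(t)$ is the squared norm of $\left(\begin{smallmatrix}1&\sqrt{1-t}\\0&1\end{smallmatrix}\right)$.
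\end{proof}

We use the following known tail bounds \cite{GNR}; see also \cite{BG}. If $A$ is Gaussian and $\Omega$ is a fixed set with $|\Omega|/n\to\sigma\in(0,\frac12]$, then for $0<\alpha\le1\le\beta$,
\begin{equation}\label{eq:ldp}
\begin{aligned}
\Prob\big(\lambda_{\min}(A_\Omega^*A_\Omega)\le\alpha\big)&\le e^{-nJ_\sigma(\alpha)/2+o(n)},\\
\Prob\big(\lambda_{\max}(A_\Omega^*A_\Omega)\ge\beta\big)&\le e^{-nJ_\sigma(\beta)/2+o(n)}.
\end{aligned}
\end{equation}
In the notation of \cite{GNR}, $J_\tau=\tau\mathcal F_L^\pm$ outside the bulk. The real Laguerre ensemble there is the case $|\Omega|=\tau(n-1)$, and other sequences follow by interlacing and continuity in $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Divide $[2,4]$ into finitely many intervals $[r_1,r_2]$ with $\sigma:=r_2\rho<\sigma':=r_1\rho'$. For a set $\Omega$ of size $\lceil r_2k\rceil$, put $\alpha=\min(1,\lambda_{\min}(A_\Omega^*A_\Omega))$ and $\beta=\max(1,\lambda_{\max}(A_\Omega^*A_\Omega))$. By interlacing and $J_{\sigma'}\le J_\sigma$, it suffices to show that every such $\Omega$ satisfies $J_\sigma(\alpha)+J_\sigma(\beta)\le K:=\frac2\delta H(\delta\sigma')$.

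The ordered eigenvalues have a density of the form $\prod_iw(\lambda_i)\prod_{i<j}(\lambda_i-\lambda_j)_+$, which is log-supermodular. By the FKG inequality, an increasing event and a decreasing event are negatively correlated \cite{DH,KR}. Thus \eqref{eq:ldp} gives, for fixed $a_1,a_2\ge0$,
\[
\Prob\big(J_\sigma(\alpha)\ge a_1,\ J_\sigma(\beta)\ge a_2\big)\le e^{-n(a_1+a_2)/2+o(n)}.
\]
For any $\eta>0$, the event $J_\sigma(\alpha)+J_\sigma(\beta)>K$ is covered by finitely many such events with $a_1+a_2\ge K-\eta$. It therefore has probability at most $e^{-nK/2+o(n)}$. There are $e^{nH(\delta\sigma)/\delta+o(n)}$ sets $\Omega$, and $H(\delta\sigma)/\delta<K/2$, so a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item[(i)] Let $\delta\to0$ with $\rho\Ld\to a\in(0,\infty)$. The sets $\R(\delta,\rho)$ stay in a compact subset of $(0,1]\times[1,\infty)$, and each of their limit points satisfies $J(\alpha)+J(\beta)\le2a$.
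\item[(ii)] $\big(\frac{\beta-\alpha}{\beta+\alpha}\big)^2\le1-e^{-J(\alpha)-J(\beta)}$.
\item[(iii)] If a random variable $\lambda$ takes values in $[\alpha,\beta]$, then $\E\lambda^2/\E\lambda-1-\log\E\lambda\le J(\alpha)+J(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), $H(\delta\rho)/\delta\to a$, $J_\rho\ge J_{1/2}$, and $J_\rho\to J$ locally uniformly. For (ii), $J(\alpha)+J(\beta)=2J(\frac{\alpha+\beta}2)-\log\frac{4\alpha\beta}{(\alpha+\beta)^2}$. For (iii), $\E\lambda^2\le(\alpha+\beta)\E\lambda-\alpha\beta$, so the right side exceeds the left by at least $J(\alpha\beta/\E\lambda)\ge0$.
\end{proof}

The last lemma shows that certain configurations allowed by the union bound do occur. Its proof combines a truncated second moment with concentration, a device due to Frieze \cite{Fr}. For submatrices of fixed order, related sharp results appear in \cite{DJPY}.

\begin{lemma}\label{lem:plant}
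Let $c_1,c_2,\eta>0$, and let $\Sigma$ be a positive definite $2\times2$ matrix with
\[
J(\Sigma_{11})\le2c_1,\qquad J(\Sigma_{22})\le2c_2,\qquad\tr\Sigma-2-\log\det\Sigma\le2(c_1+c_2).
\]
Let $\delta$ be sufficiently small, $n/N\to\delta$ and $j_i/n\to c_i/\Ld$. With exponentially high probability there are disjoint sets $U,W$ of sizes $j_1,j_2$ such that, for $u=\mathbf 1_U/\sqrt{j_1}$ and $v=\mathbf 1_W/\sqrt{j_2}$, the Gram matrix of $(Au,Av)$ is entrywise within $\eta$ of $\Sigma$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$ and let $j=j_1+j_2$. Form $j$ disjoint blocks of $B=\lfloor N/j\rfloor$ columns. For small $\delta$ and large $n$ we have $\log B\ge\Ld$. A choice $\sigma$ of one column from each block gives an $n\times j$ matrix $A_\sigma$. Let the two columns of $V\in\RR^{j\times2}$ be the normalized indicators of the first $j_1$ and the last $j_2$ blocks. Using the Frobenius distance, put
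\[
\Psi_\sigma:=\dist\big(A_\sigma V,\{Y\in\RR^{n\times 2}:Y^*Y=\Sigma\}\big),\qquad\Psi:=\min_\sigma\Psi_\sigma.
\]
It suffices to show that $\Psi\le5\sqrt\varepsilon$ with exponentially high probability.

\emph{A tilted law.} Let $Q_\sigma$ be the law under which the rows of $\sqrt nA_\sigma$ are independent $\mathcal N(0,\tilde\Sigma)$, where $\tilde\Sigma=Id+V(\Sigma-Id)V^*$. For a set $I$ of blocks, let $Z_{\sigma,I}$ be the likelihood ratio of the chosen columns in $I$, under $Q_\sigma$ against the original law. Write $Z_\sigma$ when $I$ consists of all blocks.

The matrix $\tilde\Sigma_{II}$ has at most two eigenvalues $\lambda_1,\lambda_2$ different from $1$. They lie in a compact subinterval of $(0,\infty)$ determined by $\Sigma$. Under $Q_\sigma$, $\log Z_{\sigma,I}$ is distributed as $\frac12\sum_i[(\lambda_i-1)\chi^2_{n,i}-n\log\lambda_i]$. If $I$ contains fractions $s_1,s_2$ of the two groups of blocks, its mean is $\frac n2F(s_1,s_2)$, where
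\[
F(s_1,s_2)=s_1(\Sigma_{11}-1)+s_2(\Sigma_{22}-1)-\log\det\big(Id+\diag(s_1,s_2)(\Sigma-Id)\big).
\]
The determinant is affine in each $s_i$, so $F$ is convex in each variable separately. By hypothesis $F\le2c_1s_1+2c_2s_2$ at the corners of $[0,1]^2$, and hence on the whole square. The mean is thus at most $|I|\log B+o(n)$.

Let $\mathcal E_\sigma$ be the event that $\Psi_\sigma\le\sqrt\varepsilon$ and $Z_{\sigma,I}\le B^{|I|}e^{\varepsilon n}$ for all $I$. Under $Q_\sigma$, $\Psi_\sigma\to0$ in probability. By chi-square concentration, each of the other $2^j$ conditions fails with probability at most $4e^{-an}$, where $a=a(\varepsilon,\Sigma)>0$. Take $\delta$ so small that $2^j\le e^{\min(a/2,\varepsilon)n}$. Then $Q_\sigma(\mathcal E_\sigma)\ge\frac12$ for large $n$.

\emph{Second moment.} Let $Z=B^{-j}\sum_\sigma Z_\sigma1_{\mathcal E_\sigma}$, so that $\E Z\ge\frac12$. Suppose that $\sigma$ and $\sigma'$ agree exactly on the blocks $I$. Given the shared columns, $Z_\sigma$ and $Z_{\sigma'}$ are independent, each with mean $Z_{\sigma,I}$. Therefore
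\[
\E\big[Z_\sigma Z_{\sigma'}1_{\mathcal E_\sigma}1_{\mathcal E_{\sigma'}}\big]\le\E\big[Z_{\sigma,I}^2\,1\{Z_{\sigma,I}\le B^{|I|}e^{\varepsilon n}\}\big]\le B^{|I|}e^{\varepsilon n}.
\]
The average of $B^{|I|}$ over all pairs is $(2-1/B)^j\le e^{\varepsilon n}$. It follows that
\[
\Prob(\Psi\le\sqrt\varepsilon)\ge\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge\tfrac14e^{-2\varepsilon n}.
\]

\emph{Concentration.} $\Psi$ is a $1$-Lipschitz function of $A$. Each of its tails at distance $r$ from $\E\Psi$ therefore has probability at most $e^{-nr^2/2}$. The lower tail with $r=3\sqrt\varepsilon$ forces $\E\Psi\le4\sqrt\varepsilon$ for large $n$. The upper tail then gives $\Prob(\Psi>5\sqrt\varepsilon)\le e^{-\varepsilon n/2}$.
\end{proof}

\subsection{Proofs for CoSaMP}

The argument follows the outline in \cite{FR,ZL}, while keeping track of the number of missed indices.

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
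Let $h=x-x^{l-1}$, $g=A^*(Ah+e)$, $\Gamma=\mathrm{top}_{2k}(g)$ and $M=T\setminus(S\cup\Gamma)$, with $|M|=tk$. Since $|T\cup S|\le|\Gamma|$, we have $|\Gamma\setminus(T\cup S)|\ge|(T\cup S)\setminus\Gamma|\ge|M|$. Choose $O\subset\Gamma\setminus(T\cup S)$ with $|O|=|M|$. Then $h_O=0$ and $\|g_M\|\le\|g_O\|$.

The set $T\cup S\cup O$ has at most $(2+t)k$ elements. Lemma~\ref{lem:basic}(i) and \eqref{eq:scale} on this set give
\[
\|x_M\|=\|h_M\|\le\sqrt2\big(D_{2+t}\|h\|+\alpha_*^{-1/2}\|e\|\big).
\]
Since $|\Lambda\cup T|\le(3+t)k$, Lemma~\ref{lem:basic}(ii) and (iii), with $\nu(t)\le\varphi^2$, give
\[
\|x-x^l\|\le\left(1+\frac{\nu(t)D_{3+t}^2}{1-D_{3+t}^2}\right)^{1/2}\|x_M\|+\varphi\,\alpha_*^{-1/2}\|e\|.
\]
The factor multiplying $\|x_M\|$ is at most $\varphi(1-D_4^2)^{-1/2}$, and $\varphi(1+\sqrt2)<4$. Thus $\|x-x^l\|\le\mu^{csp}\|x-x^{l-1}\|+\xi^{csp}\|e\|$. Iterating gives \eqref{eq:bound}.
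\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cspG}]
Let $\rho=\rho_{RIP}^{csp}(\delta)$. This is below $\frac18$, since $R(\delta,\sigma)\ge2\sqrt\sigma/(1+\sigma)$. The compact set $\R(\delta,4\rho)$ lies in $[\alpha_0,1]\times[1,\beta_0]$ and omits the corner $(\alpha_0,\beta_0)$. Hence $D_4<R(\delta,4\rho)$, and the condition in Remark~\ref{rem:simple} holds strictly. It persists for slightly larger $\rho$, because $\R(\delta,\sigma)=\bigcap_{\sigma'>\sigma}\R(\delta,\sigma')$. This proves the first claim.

Now let $\rho=1/(18\Ld)$. By Lemma~\ref{lem:limit}, $D_r^2\le1-e^{-r/9}+o(1)$ as $\delta\to0$, uniformly in $r$. Put $u=\sqrt{1-t}$. Then $\nu(t)=1+\frac{u^2}2+u\sqrt{1+u^2/4}\le1+u+\frac58u^2$. Convexity of the exponential gives
\[
2\big(1-e^{-(3-u^2)/9}\big)\le0.567(1-0.28u^2),\qquad e^{(4-u^2)/9}-1\le0.56-0.164u^2.
\]
Therefore
\begin{align*}
\limsup_{\delta\to0}(\mu^{csp})^2&\le\max_{0\le u\le1}0.567(1-0.28u^2)(1.56+0.56u+0.186u^2-0.164u^3)\\
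&\le0.567\max_{0\le u\le1}(1.56+0.56u-0.25u^2-0.32u^3)\le0.567\cdot1.75<1.\qedhere
\end{align*}
\end{proof}

\subsection{Proofs for Subspace Pursuit}

As in \cite{DM}, we track the energy of $x$ outside the current support.

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $\Pi=Id-A_SA_S^\dagger$, $u=x_{T\setminus S}$, $g=A^*\Pi y$ and $\Gamma=\mathrm{top}_k(g)$. Let $M=T\setminus(S\cup\Gamma)$, with $|M|=tk$. The set $\Omega=T\cup S\cup\Gamma$ has at most $(2+t)k$ elements. Choose $(\alpha,\beta)\in\R_{2+t}$ for it.

The matrix $G=A_{\Omega\setminus S}^*\Pi A_{\Omega\setminus S}$ has spectrum in $[\alpha,\beta]$, because $G^{-1}$ is a principal submatrix of $(A_\Omega^*A_\Omega)^{-1}$. Also $g_S=0$ and $g_{\Omega\setminus S}=Gu+A_{\Omega\setminus S}^*\Pi e$.

If $\Gamma$ meets $S$, then $g$ vanishes outside $\Gamma$, and we take $O=\emptyset$. Otherwise we take $O\subset\Gamma\setminus T$ with $|O|=|M|$, which is possible since $|\Gamma\setminus T|=|T\setminus\Gamma|\ge|M|$. In either case Lemma~\ref{lem:basic}(i) and \eqref{eq:scale} give
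\[
\|x_M\|\le\sqrt2\big(D_{2+t}\|u\|+\alpha_*^{-1/2}\|e\|\big).
\]
By Lemma~\ref{lem:basic}(ii) and (iii),
\begin{align*}
\|x_{T\setminus S'}\|&\le\left(1+\frac{(2-t)D_{2+t}^2}{1-D_{2+t}^2}\right)^{1/2}\|x_M\|+\sqrt2\,\alpha_*^{-1/2}\|e\|\\
&\le\mu^{sp}\|x_{T\setminus S}\|+(2\kappa^{sp}+\sqrt2)\,\alpha_*^{-1/2}\|e\|.
\end{align*}
Iterate this, starting from $\|x_{T\setminus S^0}\|\le\|x-x^0\|$. Finally, Lemma~\ref{lem:basic}(ii) with $\Lambda=S^l$ gives $\|x-x^l\|\le\kappa^{sp}\|x_{T\setminus S^l}\|+\alpha_*^{-1/2}\|e\|$. Since $\kappa(2\kappa+\sqrt2)+1\le5\kappa^2$ for $\kappa\ge1$, \eqref{eq:bound} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spG}]
The first claim follows from Remark~\ref{rem:simple} exactly as for CoSaMP. For the second, let $\rho=c/\Ld$ with $c<\frac16\log\frac32$. By Lemma~\ref{lem:limit}, $D_{2+t}^2\le d(t)+o(1)$ uniformly in $t$, where
\[
d(t):=1-e^{-2(2+t)c}<1-(2/3)^{(2+t)/3}\le\tfrac13-0.09(1-t).
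\]
The last step uses the tangent at $t=1$. Hence $3d+2(1-t)d^2<1-0.27(1-t)+\frac29(1-t)\le1$ on $[0,1]$. This rearranges to $2d(1+(1-t)d)/(1-d)<1$, so $\mu^{sp}<1$ for small $\delta$.
\end{proof}

\subsection{Proofs for Iterative Hard Thresholding}

The main tool is a family of thresholding inequalities. Its member $s=\varphi$ is the golden ratio bound of \cite{SL,ZL}. The members $s>\varphi$ also use the sparsity of the previous iterate.

\begin{lemma}\label{lem:thresh}
Let $x$ and $\hat x$ be supported in sets $T$ and $S$ of size $k$, and let $p\in\RR^N$. Put $z=\hat x-p$, $w=z-x$, $S'=\mathrm{top}_k(z)$, $\Omega=T\cup S\cup S'$ and $t=(|\Omega|/k-2)_+$. For every $s\ge\varphi$,
\[
(s-1)\|z_{S'}-x\|^2\le s\|w_\Omega\|^2+\frac{s^2-s-1}{1+t}\,\|p_\Omega\|^2.
\]
\end{lemma}

\begin{proof}
Let $m=s^2-s-1\ge0$, $d=m/(1+t)$ and $\tau=\min_{i\in S'}|z_i|$. We must show that $\sum_{i\in\Omega}a_i\ge0$, where $a_i=sw_i^2+dp_i^2-(s-1)(z_{S'}-x)_i^2$. Note that $w_i=z_i$ outside $T$ and $p_i=-z_i$ outside $S$.

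For $i\in S'$ we have $a_i=w_i^2+dp_i^2$. These indices contribute at least $\tau^2(|S'\setminus T|+d\,|S'\setminus S|)$.

For $i\in T\setminus S'$ we have $|z_i|\le\tau$ and
\[
a_i=sw_i^2+dp_i^2-(s-1)(w_i-z_i)^2=\big(w_i+(s-1)z_i\big)^2-(1+m)z_i^2+dp_i^2.
\]
Thus $a_i\ge-(1+m)\tau^2$. If also $i\notin S$, then $a_i\ge-(1+m-d)\tau^2$.

The remaining indices have $a_i\ge0$. Now $|S'\setminus T|=|T\setminus S'|$ and $|S'\setminus S|+|T\setminus(S\cup S')|=|\Omega|-k$. Therefore
\[
\sum_{i\in\Omega}a_i\ge\tau^2\big(d\,(|\Omega|-k)-m\,|T\setminus S'|\big).
\]
If $|\Omega|\ge2k$, then $d(|\Omega|-k)=mk$. Otherwise $d=m$ and $|T\setminus S'|\le|\Omega|-k$. In both cases the right side is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iht}]
Let $h=x^{l-1}-x$. Apply Lemma~\ref{lem:thresh} with $\hat x=x^{l-1}$ and $p=\omega A^*(Ah-e)$, enlarging $S$ to size $k$ if necessary. Choose $(\alpha,\beta)\in\R_{2+t}$ for $G=A_\Omega^*A_\Omega$. Let $s$ attain the minimum in the definition of $\mu^{iht}$, and let $d=(s^2-s-1)/(1+t)$.

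We have $w_\Omega=(Id-\omega G)h+\omega A_\Omega^*e$ and $p_\Omega=\omega Gh-\omega A_\Omega^*e$. The triangle inequality for the vector $(\sqrt s\,w_\Omega,\sqrt d\,p_\Omega)$ gives
\[
\|x^l-x\|\le\langle h,P_{s,t}(G)h\rangle^{1/2}+\Big(\frac{s+d}{s-1}\,\omega^2\beta\Big)^{1/2}\|e\|.
\]
Since $P_{s,t}$ is convex, the first term is at most $\mu^{iht}\|h\|$. Also $s/(s-1)\le\varphi^2$, and $d\omega^2\beta/(s-1)\le P_{s,t}(\beta)<1$ because $\beta\ge1$. So the second term is at most $\xi^{iht}\|e\|$. Iterating gives \eqref{eq:bound}.
\end{proof}

The next inequality will show that iterations with $t>0$ are not the worst case.

\begin{lemma}\label{lem:scalar}
Let $E_t(X):=\big((1+t-tX/2)^2+X^2\big)/(1+t)$. For $0<\omega\le0.72$, $0\le t\le1$ and $X>0$,
\[
J(X/\omega)+\log E_t(X)\ge(1+t/2)f(\omega).
\]
\end{lemma}

\begin{proof}
Write $f=f(\omega)\le0.28$ and $K(X)=e^{f-J(X/\omega)}=e^f(X/\omega)e^{1-X/\omega}$. Then $K\le e^f\le1.324$, and $K\le1+X^2$ by \eqref{eq:f}. Since $e^{tf/2}\le1+0.151t$, it suffices to prove that $E_t\ge K(1+0.151t)$. Expanding,
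\begin{equation}\label{eq:E}
E_t(X)=1+X^2+t(1-X-X^2)+\frac{5t^2X^2}{4(1+t)}\ge1+X^2+t(1-X-X^2)+\tfrac58t^2X^2.
\end{equation}

\emph{Case $X\le0.5$.} Here $1-X-X^2\ge0.25\ge0.2(1+X^2)$, and the claim follows from $K\le1+X^2$.

\emph{Case $X=0.5+u$ with $0\le u\le0.1$.} Since $K(0.5)\le1.25$, we have $K\le1.25(1+2u)e^{-u/0.72}\le1.25+0.764u$, the last step by concavity. Also $0.151K\le0.2$ and $1-X-X^2-0.2=0.05-2u-u^2\ge-1.6u$. By \eqref{eq:E},
\[
E_t-K(1+0.151t)\ge u(0.236+u)-1.6ut+\tfrac58(0.25+u)t^2.
\]
This quadratic in $t$ has nonpositive discriminant, because $2.5(0.236+u)(0.25+u)\ge2.5(0.059+0.486u)\ge2.56u$.

\emph{Case $X\ge0.6$.} It suffices to show that $E_t\ge1.324+0.2t$. The quadratic $E_t$ has minimum value $4(1+t)/(4+t^2)$, attained at $X=2t(1+t)/(4+t^2)$. Both expressions increase on $[0,1]$. If $t\ge\frac34$, the minimum value exceeds $1.53$. If $t\le\frac34$, the minimizer is below $0.6$, so $E_t(X)\ge E_t(0.6)\ge1.36+0.04t+0.225t^2\ge1.324+0.2t$.
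\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ihtG}]
At $\rho=\rho_{RIP}^{iht}(\delta)$, the separate bounds of order $3\rho$ satisfy $\beta_0/\alpha_0=2\varphi+1$. Equivalently, $\alpha_0^{-1}-\beta_0^{-1}=2\varphi/\beta_0$. Since $\R(\delta,3\rho)$ omits $(\alpha_0,\beta_0)$, condition \eqref{eq:simple} holds for $\omega$ slightly below $\varphi/\beta_0$. As before, it persists for slightly larger $\rho$. This proves the first claim.

Now fix $\omega\le0.72$ and $c<f(\omega)/4$. Suppose that $\mu^{iht}(\delta,c/\Ld)\ge1$ along a sequence $\delta\to0$. Passing to a subsequence and using Lemma~\ref{lem:limit}(i), we obtain $t\in[0,1]$ and $(\alpha,\beta)$ such that
\begin{equation}\label{eq:contra}
J(\alpha)+J(\beta)\le2(2+t)c<(1+t/2)f(\omega),
\end{equation}
while for every $s\ge\varphi$ the quantity
\[
(s-1)(P_{s,t}(\lambda)-1)=1-2s\omega\lambda+\Big(s+\frac{s^2-s-1}{1+t}\Big)\omega^2\lambda^2
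\]
is nonnegative at $\lambda=\alpha$ or at $\lambda=\beta$. This quantity is convex in $s$. By the minimax theorem, there is a single random variable $\lambda\in\{\alpha,\beta\}$ for which its expectation is nonnegative for all $s\ge\varphi$. With $X=\omega\E\lambda^2/\E\lambda$ and $Y=1/(\omega\E\lambda)$, this says
\begin{equation}\label{eq:XY}
Y-2s+\Big(s+\frac{s^2-s-1}{1+t}\Big)X\ge0\qquad\text{for all }s\ge\varphi.
\end{equation}
By Lemma~\ref{lem:limit}(iii), $J(\alpha)+J(\beta)\ge\Theta:=J(X/\omega)+\log(XY)$. We show that $\Theta\ge(1+t/2)f(\omega)$, which contradicts \eqref{eq:contra}. Put $X_t=(1+t)/(\varphi+t/2)$.

If $X\le X_t$, take $s=(1+t)/X-t/2\ge\varphi$ in \eqref{eq:XY}. This gives $XY\ge E_t(X)$, and Lemma~\ref{lem:scalar} applies.

If $X\ge\varphi$, use $XY=\E\lambda^2/(\E\lambda)^2\ge1$. Then $\Theta\ge J(\varphi/\omega)\ge J(\varphi/0.72)>0.43>\frac32f(\omega)$.

If $X_t\le X\le\varphi$, take $s=\varphi$. Then $\Theta\ge X/\omega-1+\log(\omega\varphi(2-X))$, which is concave in $X$. Its values at the two endpoints are $J(X_t/\omega)+\log E_t(X_t)$ and $J(\varphi/\omega)$, and both have just been bounded.
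\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(i)]
We find an approximate fixed point by Lemma~\ref{lem:plant} and then correct it to an exact one.

\emph{Step 1: parameters.} Choose $\omega'\in(\omega,1.2)$ with $f':=f(\omega')<4c$. Let $b$ be the minimizer in \eqref{eq:f} for $\omega'$, and put
\[
q=\frac b{\omega'}=\frac{1-b^2}{1+b^2},\qquad\Sigma=\frac1{1+b^2}\begin{pmatrix}1&b\\b&1\end{pmatrix}.
\]
Then
\[
f'=J(q)+\log(1+b^2)=\tr\Sigma-2-\log\det\Sigma=2J(\Sigma_{11})-\log(1-b^2)>2J(\Sigma_{11}).
\]
Since $b<0.6$, we have $2q>0.94>\log(1+1.2^2)\ge f'$. Choose $c_1<c_2$ with $c_1+c_2=f'/2$, so close together that
\[
c_2<\min(c,2c_1),\qquad J(\Sigma_{11})\le2c_1,\qquad\omega/\sqrt{c_1}<\omega'/\sqrt{c_2}.
\]
Set $j_i=\lfloor c_in/\Ld\rfloor$, $m=\lfloor(j_2-j_1)/2\rfloor$, $\gamma=q/\sqrt{j_1}$ and $\theta=2c_1/q<1$.

Below, $o(1)$ denotes a quantity that can be made arbitrarily small by taking $\delta$ small and then $n$ large. The following facts hold together with exponentially high probability.
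\begin{itemize}
\item There are $U,W,u,v$ as in Lemma~\ref{lem:plant}, with $\eta=o(1)$.
\item $\|A\|^2\le9N/n$, by the standard bound on the norm of a Gaussian matrix \cite{FR}.
\item If $|\Omega|\le4k$, the spectrum of $A_\Omega^*A_\Omega$ lies in an interval $[\alpha_*,\beta_*]\subset(0,\infty)$ depending only on $c$.
\item If $2j_1\le|\Omega|\le4j_1$, that spectrum lies in some $[\alpha,\beta]$ with $J(\alpha)+J(\beta)\le2\Ld|\Omega|/n+o(1)$.
\end{itemize}
The last two facts follow from Lemma~\ref{lem:limit}(i) and Theorem~\ref{thm:gauss}, applied at sparsities $k$ and $j_1$.

\emph{Step 2: an approximate fixed point.} Let $h^0=u-bv$ and $g^0=A^*Ah^0$. Then $\|h^0\|^2=1+b^2$, while $\|Ah^0\|^2$ and $\langle g^0,u\rangle$ both equal $q+o(1)$. Let $I$ be disjoint from $U\cup W$ with $|I|\le m$, and put $\Omega=U\cup W\cup I$. Apply Lemma~\ref{lem:limit}(iii) to the spectral measure of $A_\Omega^*A_\Omega$ in the direction $h^0$. This gives
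\[
\frac{\|g_\Omega^0\|^2}q-1-\log\frac q{1+b^2}\le f'+\frac{2\Ld|I|}n+o(1).
\]
Substitute $\|g_\Omega^0\|^2=\|(g^0-qu)_\Omega\|^2+q^2+o(1)$. The term $f'$ cancels, leaving
\begin{equation}\label{eq:sat}
\|(g^0-qu)_{U\cup W}\|^2+\|g_I^0\|^2\le\theta\gamma^2|I|+o(1),\qquad\text{uniformly in }I.
\end{equation}
Let $C$ consist of the $k-j_2$ indices outside $U\cup W$ at which $|g_i^0|$ is smallest. Then $\|g_C^0\|^2\le\frac k{N-2k}\|A\|^2\|Ah^0\|^2=O(k/n)=o(1)$. Put $S=W\cup C$, so that $|S|=k$. By \eqref{eq:sat} with $I=\emptyset$,
\[
\|(g^0-qu)_{U\cup S}\|=o(1).
\]

\emph{Step 3: correction.} Let $O$ be the complement of $U\cup S$, and let $h$ minimize
\[
\tfrac12\|Ah\|^2-q\langle u,h\rangle+\gamma\|h_O\|_1\qquad\text{subject to}\quad\|h_O\|_0\le m.
\]
A minimizer exists, since the objective is strongly convex on each of finitely many admissible supports. Put $g=A^*Ah$, $I=\supp h_O$ and $\Delta=h-h^0$. Optimality gives $g_{U\cup S}=qu$, and $g_i=-\gamma\,\mathrm{sign}(h_i)$ for $i\in I$.

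Let $I'=\{i\in I:|g_i^0|>\gamma\}$. By \eqref{eq:sat}, $\|g_{I'}^0\|^2\le\theta\|g_{I'}^0\|^2+o(1)$, so $\|g_{I'}^0\|=o(1)$. Since $\Delta_I=h_I$,
\[
\alpha_*\|\Delta\|^2\le\langle\Delta,g-g^0\rangle\le\|\Delta\|\,\|(qu-g^0)_{U\cup S}\|+\sum_{i\in I}|\Delta_i|(|g_i^0|-\gamma)\le o(1)\|\Delta\|.
\]
Thus $\|\Delta\|=o(1)$. Using \eqref{eq:sat} again,
\[
\gamma\sqrt{|I|}=\|g_I\|\le\|g_I^0\|+\beta_*\|\Delta\|\le\sqrt\theta\,\gamma\sqrt{|I|}+o(1).
\]
Hence $|I|=o(1)j_1<m$. The constraint therefore allows any single further coordinate of $h$ to be varied, and optimality yields
\begin{equation}\label{eq:kkt}
g_S=0\qquad\text{and}\qquad|g_i|\le\gamma\quad\text{for all }i.
\end{equation}

\emph{Step 4: the fixed point.} Let $W'=\{i\in W:|h_i|\le\omega\gamma\}$. On $W$ we have $|h_i^0|=\omega'q/\sqrt{j_2}$, which exceeds $\omega\gamma$ by a fixed multiple of $j_1^{-1/2}$. Hence $|W'|=O(\|\Delta\|^2j_1)\le m$. Define
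\[
\bar x=-h\ \text{ on }W\setminus W',\qquad\bar x=2\omega\gamma\ \text{ on }W'\cup C,\qquad\bar x=0\ \text{ elsewhere},
\]
and let $x=\bar x+h$. Then $x$ is supported in $U\cup I\cup W'\cup C$, a set of size at most $j_1+2m+k-j_2\le k$. Also $x_U=u+\Delta_U\ne0$, so $\supp x\not\subset S=\supp\bar x$.

For $y=Ax$, IHT at $\bar x$ thresholds the vector $\bar x+\omega g$. By \eqref{eq:kkt}, this vector equals $\bar x$ on $S$, where all its entries exceed $\omega\gamma$ in magnitude. Its other entries are at most $\omega\gamma$ in magnitude. So $\bar x$ is a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(ii)]
Taking $X/\omega=0.515$ in \eqref{eq:f} gives $f(1.1)<0.457<4/8.7$. Part (i) therefore covers $\omega\le1.1$.

Let $\omega>1.1$. Since $J(1.83)<0.226<2/8.7$, Lemma~\ref{lem:plant} applies with $c_1=c_2=c$ and $\Sigma=\diag(1.83,1)$. It gives a set $U$ of size $k$ such that $A_U^*A_U$ has an eigenvalue $\lambda\ge1.82$, and so $\omega\lambda>2$. Let $x=a\mathbf 1_U$, and let $x^0-x$ be a unit eigenvector for $\lambda$. For any given $l$, if $a$ is large enough then the first $l$ iterations all select $U$. In that case $\|x^l-x\|=(\omega\lambda-1)^l\ge1$, which contradicts \eqref{eq:bound} for large $l$.
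\end{proof}

\end{document}
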